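\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sR}{\mathsf R}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{All invariant measures of the quasispecies contact model in a critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all invariant measures of the critical marked contact model in $\R^d$, for every $d\ge1$ and every dispersal density $\alpha$. The measures are not assumed to be translation invariant or to have any moments. The extremal ones are labelled by measures on the set $\{\theta:\int e^{-\theta\cdot y}\alpha(y)dy=1\}$, from which the origin is removed when the symmetrized random walk is recurrent. We determine exactly when extremal states of infinite density exist; they do for a Gaussian kernel with drift in the plane. We also replace the known bound $C^n(n!)^2$ on the correlation functions by $C^nn!$, which is the true order.
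\end{abstract}

\section{Introduction}

This paper concerns the stationary states of a marked contact model in the continuum. Its particles have a position in $\R^d$ and a genome in a compact space. They die independently, and their children are displaced according to a density $\alpha$ and mutate according to a kernel $Q$. In the critical regime births and deaths balance on average.

Kondratiev, Pirogov and Zhizhina \cite{KPZ}, extending the unmarked case \cite{KKP}, constructed a one-parameter family of invariant measures and proved convergence to them from Poisson initial states. They assumed that $d\ge3$, that $\alpha$ has a second moment and that $\hat\alpha\in L^1$. Heavy-tailed kernels in $d=1,2$ were treated in \cite{KKPZ}, and general spaces and rates, under a sufficient transience condition, in \cite{PZ1,PZ2,PZ3}. These works solve the hierarchy of correlation functions, with the bound $C^n(n!)^2$. They do not decide which other invariant measures exist.

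More is known for related branching systems. The theory of homogeneous equilibria and of equilibria with locally finite intensity is classical, and so is the link between persistence and transience of the symmetrized walk, see \cite{Kal,MKM,LMW}. Kabluchko \cite{Kab} described the equilibria of locally finite intensity for branching random walks on the line; their components have exponential intensities. The classifications known to us that put no condition on the measure concern special motions. Bramson, Cox and Greven \cite{BCG1,BCG2} and Klenke \cite{Kle} treated Brownian motion with critical branching, and \cite{CCSZ} treats supercritical branching Brownian motion with drift. Rapenne \cite{Rap} treated Gaussian, isotropic stable and symmetric finite range steps above the critical dimension. He points out that his proof needs a heat kernel estimate which he cannot remove.

We classify all invariant measures of the contact model for an arbitrary density $\alpha$, in every dimension, and with mortality depending on the genome (Theorem 1). The answer includes, for some kernels, extremal states of infinite density, which no method based on correlation functions can find. Theorem 2 gives the sharp growth of the correlation functions of the homogeneous states. Together they contain the main theorems of \cite{KPZ}.

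The proof follows the ancestral line of a particle, as in Kallenberg's method of backward trees \cite{Kal}. An invariant measure yields an exchangeable measure on such lines. This measure may be infinite, so de Finetti's theorem does not apply to it directly. However, a family survives for time $t$ with probability $O(1/t)$, and we show that this gives a positive square integrable function which is almost invariant under permutations within blocks of geometrically growing length. A spectral gap inequality then restores de Finetti's theorem. We prove the inequality by the martingale method of Lu and Yau \cite{LY}, in the form due to Nachtergaele \cite{Nac}. The comparison of different times through tightness in Proposition 2 is in the spirit of \cite{BCG2,CCSZ}. No local limit theorem or heat kernel estimate is used.

\section{Main results}

\subsection{Invariant measures}

Let $d\ge1$, and let $S$ be a compact metric space with a probability measure $\nu$ of full support. On $M=\R^d\times S$ we write $dx$ for the product of Lebesgue measure and $\nu$, and $\tau,\sigma$ for the projections to $\R^d$ and $S$. Functions on $S$ are also regarded as functions on $M$. Let $\Gamma$ be the space of locally finite counting measures on $M$, with the vague topology. We write $\langle h,f\rangle$ for the integral of $f$ against a measure or a density $h$.

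The model has the formal generator
$$
(LG)(\gamma)=\sum_{x\in\gamma}m(x)\big(G(\gamma\setminus x)-G(\gamma)\big)
+\int_M\sum_{y\in\gamma}a(x,y)\big(G(\gamma\cup x)-G(\gamma)\big)dx,
$$
where $a(x,y)=\alpha(\tau(x)-\tau(y))\,Q(\sigma(x),\sigma(y))$. Here $\alpha$ is any probability density on $\R^d$, and $m$, $Q$ are continuous and strictly positive on $S$, $S\times S$. Put $\underline m=\min m$ and $\overline m=\max m$. We assume the critical regime: the kernel $Q(s,s')/m(s)$ has spectral radius 1. By the Krein--Rutman theorem there are then continuous $q,\tilde q>0$ with $\int q\,d\nu=1$ and
\begin{equation}\label{crit}
\int Q(s,s')q(s')\nu(ds')=m(s)q(s),\quad
\int \tilde q(s)Q(s,s')\nu(ds)=m(s')\tilde q(s').
\end{equation}

The process $\gamma_t$ is the sum of the independent finite families founded by the particles of $\gamma_0$. Its transition operators are denoted by $T_t$. A probability measure $\mu$ on $\Gamma$ is {\it invariant} if $\gamma_t$ has law $\mu$ for all $t$ whenever $\gamma_0$ does. Such a measure has no multiple points and puts no particles in a given $dx$-null set, since newborn particles have these properties and the initial particles in a bounded set eventually die.

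For Borel $f:M\to[0,1]$ put
$$
\Psi_f(\gamma)=\prod_{x\in\gamma}(1-f(x)),\qquad Bf(y)=\int_Ma(x,y)f(x)dx .
$$
By the branching property $T_t\Psi_f=\Psi_{V_tf}$, where $u_t=V_tf$ solves
\begin{equation}\label{V}
\partial_tu=-mu+(1-u)Bu,\qquad u_0=f .
\end{equation}
Let $\mathcal D$ be the class of such $f$ with bounded support.

Define
$$
\varphi(\theta)=\int_{\R^d}e^{-\theta\cdot y}\alpha(y)dy,\quad
\Theta=\{\theta\in\R^d:\varphi(\theta)=1\},\quad
e_\theta(x)=e^{\theta\cdot\tau(x)}q(x).
$$
For $\theta\in\Theta$ we have $\langle e_\theta,Bf\rangle=\langle e_\theta,mf\rangle$. So for $f\in L^1(e_\theta)$ the decreasing limit
$$
F_\theta(f)=\lim_{t\to\infty}\langle e_\theta,V_tf\rangle
$$
exists. Put $\chi(\theta)=F_\theta(\one_{\Lambda_0})$, where $\Lambda_0=[0,1]^d\times S$.

The symmetrized walk is transient exactly when
\begin{equation}\label{T}
\int_{|p|\le1}\frac{dp}{1-{\rm Re}\,\hat\alpha(p)}<\infty .
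\end{equation}
This holds for every $\alpha$ if $d\ge3$. Let $\Theta_*=\Theta$ if (\ref{T}) holds, and $\Theta_*=\Theta\setminus\{0\}$ otherwise. A Borel measure $\pi$ on $\Theta_*$, possibly zero or infinite, is {\it admissible} if
\begin{equation}\label{adm}
\int\chi(\theta)e^{R|\theta|}\pi(d\theta)<\infty\quad\mbox{for all }R>0 .
\end{equation}
We write $F_\pi=\int F_\theta\,\pi(d\theta)$ and $e_\pi=\int e_\theta\,\pi(d\theta)$.

\head{Theorem 1.} {\it I. For every admissible $\pi$ there is a unique probability measure $\mu_\pi$ on $\Gamma$ such that
\begin{equation}\label{mupi}
\int\Psi_f\,d\mu_\pi=e^{-F_\pi(f)},\qquad f\in\mathcal D .
\end{equation}
The map $\pi\mapsto\mu_\pi$ is a bijection onto the set of extremal invariant measures. Every invariant measure is a mixture of the $\mu_\pi$ in exactly one way.

II. The first correlation function of $\mu_\pi$ is $e_\pi$. If a measure $\pi$ on $\Theta$ satisfies
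\begin{equation}\label{exp}
\int e^{R|\theta|}\pi(d\theta)<\infty\quad\mbox{for all }R>0,
\end{equation}
then its restriction $\pi_*$ to $\Theta_*$ is admissible, and the process started from the Poisson measure with intensity $e_\pi$ converges weakly to $\mu_{\pi_*}$.

III. We have $\chi(\theta)>0$ if and only if $\theta\in\Theta_*$. If (\ref{T}) holds, or if $0$ is isolated in $\Theta$, then (\ref{adm}) is equivalent to (\ref{exp}) for measures on $\Theta_*$. In all other cases there are extremal invariant measures with $e_\pi\equiv\infty$.}

\medskip
Under (\ref{T}) we write $\mu^\varrho=\mu_{\varrho\delta_0}$ for $\varrho\ge0$.

\head{Corollary.} {\it If (\ref{T}) holds, the invariant measures that are also translation invariant are the mixtures of the $\mu^\varrho$. If (\ref{T}) fails, the only one is the empty state. There are no further invariant measures if and only if $\Theta=\{0\}$. This is the case when $\alpha$ is symmetric or has mean zero.}

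\subsection{Correlation functions}

Let $k^{(n)}(t)$ be the correlation functions of the process started from the Poisson measure with intensity $\varrho q$. They are the solution of the Cauchy problem studied in \cite{KPZ}. Statements about correlation functions are meant almost everywhere.

\head{Theorem 2.} {\it Let (\ref{T}) hold, let $\alpha$ be bounded and let $\varrho>0$. There is $H=H(\alpha,Q,m)$ such that the correlation functions of $\mu^\varrho$ satisfy
\begin{equation}\label{upper}
k^{(n)}_\varrho(x_1,\dots,x_n)\le\varrho(\varrho+H)\cdots(\varrho+(n-1)H)\prod_{i=1}^nq(x_i).
\end{equation}
The order $C^nn!$ is attained for every such $\alpha$: there are a bounded set $\Lambda$ and $c>0$ with $\int_{\Lambda^n}k_\varrho^{(n)}\ge c^nn!$ for all $n$.

The functions $k^{(n)}(t)$ increase in $t$ and converge to $k^{(n)}_\varrho$ in $L^\infty(M^n)$. If $\alpha$ vanishes at infinity, then $k_\varrho^{(n)}-\varrho^n\prod q(x_i)\to0$ as $\min_{i\ne j}|\tau(x_i)-\tau(x_j)|\to\infty$.}

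\section{The proof of Theorem 1. Stationary problem}

In this section we derive (\ref{mupi}), for small test functions, for an arbitrary extremal invariant measure. The letters $c,C$ denote positive constants that may change from line to line.

Put $P_t=e^{t(B-m)}$. These operators are positive, and $P_t\ge e^{-\overline mt}e^{tB}$. They are uniformly bounded in the sup-norm because $P_t\tilde q=\tilde q$. From the identity $V_tf(y)=1-T_t\Psi_f(\delta_y)$ we see that $V_t$ is monotone and subadditive, that $V_tf\ge e^{-\overline mt}f$, and that $V_t(zf)\ge zV_tf$ for $z\in[0,1]$.

\head{Proposition 1.} {\it There is $C_0$ such that for all $f:M\to[0,1]$ and $t,r\ge0$}
\begin{equation}\label{kolm}
V_tf+BV_tf\le\frac{C_0}{1+t},\qquad
\Big(\frac{1+t}{1+t+r}\Big)^{C_0}P_rV_tf\le V_{t+r}f\le P_rV_tf .
\end{equation}

\noindent{\bf Proof.} The function $u=V_t1$ depends only on the mark. By (\ref{crit}), $I(t)=\int qu\,d\nu$ satisfies $I'=-\int qu\,Bu\,d\nu\le-cI^2$. Hence $Bu\le CI\le C/(1+t)$, and $\partial_tu\le-\underline mu+Bu$ gives a bound of the same form for $u$. This proves the first estimate. The second follows from it and the equation $\partial_tu=(B-m)u-uBu$. $\Box$

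\head{The ancestral process.} Let $b(s,s')=Q(s,s')q(s')/(m(s)q(s))$, which is a transition density with respect to $\nu$. For $\theta\in\Theta$ consider the following right-continuous jump process $\xi$ on $M$. At mark $s$ it waits an exponential time of rate $m(s)$. It then takes a new mark with density $b(s,\cdot)$ and makes an independent displacement with density $\alpha(-y)e^{\theta\cdot y}$. Its jump rates are thus $a(x,x')e_\theta(x')/e_\theta(x)$.

Let $\PP^\theta$ be its law with initial measure $e_\theta\,dx$, and let $\PP=\PP^0$. Square brackets denote integrals. Let $N_t$ be the number of jumps up to time $t$, and put
$$
\Delta_t=N_t-\int_0^tm(\xi_r)dr .
$$

Suppose that $\partial_tw=-(m+U_t)w+U'_tBw$, where $U$ and $U'\ge0$ are bounded and $w_0\ge0$. Expanding in the number of jumps gives, for $h\ge0$, the Feynman--Kac formula
\begin{equation}\label{FK}
\langle e_\theta h,w_t\rangle=\PP^\theta\Big[w_0(\xi_0)\,e^{-\int_0^tU_r(\xi_r)dr}\prod_{{\rm jumps}\ r\le t}U'_r(\xi_r)\;h(\xi_t)\Big].
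\end{equation}
Equation (\ref{V}) has this form in two ways, with $(U,U')=(Bu,1)$ and with $(U,U')=(0,1-u)$. So if
$$
A^f_t=\int_0^tBV_rf(\xi_r)dr,\qquad
\tilde A^f_t=-\sum_{{\rm jumps}\ r\le t}\log\big(1-V_rf(\xi_r)\big),
$$
then
\begin{equation}\label{two}
\langle e_\theta h,V_tf\rangle=\PP^\theta\big[f(\xi_0)e^{-A^f_t}h(\xi_t)\big]
=\PP^\theta\big[f(\xi_0)e^{-\tilde A^f_t}h(\xi_t)\big].
\end{equation}
In particular
\begin{equation}\label{Ftheta}
F_\theta(f)=\PP^\theta\big[f(\xi_0)e^{-A^f_\infty}\big].
\end{equation}
The weight $e^{\eta\Delta_t}$ in (\ref{FK}) corresponds to $P_t^\eta=\exp\big(t(e^\eta B-(1+\eta)m)\big)$. For $|\eta|\le1$ we have $e^\eta-1-\eta\le\eta^2$, and hence
\begin{equation}\label{stretch}
P^\eta_t\le e^{\overline m\eta^2t}P_{e^\eta t}.
\end{equation}

\head{Consequences of invariance.} Fix an extremal invariant measure $\mu$ other than the empty state, which corresponds to $\pi=0$. Put $\Phi(g)=\int\Psi_g\,d\mu$, so that $\Phi(V_tg)=\Phi(g)$. Call $g:M\to[0,\frac12]$ {\it summable} if $\langle\gamma,g\rangle<\infty$ for $\mu$-a.e.\ $\gamma$.

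\head{Proposition 2.} {\it (a) If $g$ is summable, then $\langle\gamma,V_tg\rangle$ converges in $\mu$-probability to the constant $F(g)=-\log\Phi(g)$.

(b) There is a summable $f$, bounded away from zero on bounded sets, such that $V_tf\le\frac12$ for all $t$ and $Bf\le Kf$ for some constant $K$.}

\medskip\noindent{\bf Proof.} (a) Let $u_t=V_tg$. We have
$$
\int e^{-z\langle\gamma,u_t\rangle}d\mu\ge\Phi(zu_t)\ge\Phi(V_t(zg))=\Phi(zg)\to1\quad\mbox{as }z\downarrow0 .
$$
So the variables $\langle\gamma,u_t\rangle$, $t\ge0$, are finite and tight.

For $w\ge0$ the function $\eta\mapsto P^\eta_rw(x)$ is the Laplace transform of a positive measure, hence nonnegative and convex. Its derivative at 0 is $r(B-m)P_rw(x)$. Taking $\eta=\pm r^{-1/2}$ in (\ref{stretch}) we get, for $r\ge1$,
$$
|(B-m)P_rw|\le e^{\overline m}r^{-1/2}(P_{r_+}+P_{r_-})w,\qquad r_\pm=re^{\pm1/\sqrt r}.
$$
Fix $h>0$. Since $P_{h'}\le e^{\overline mh}P_h$ for $h'\le h$, it follows that
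$$
|P_{r+h}w-P_rw|\le C_hr^{-1/2}(P_{r_++h}+P_{r_-+h})w .
$$
Take $w=u_t$. By (\ref{kolm}), for fixed $r$ and $t\to\infty$,
$$
|u_{t+r+h}-u_{t+r}|\le\big(C_hr^{-1/2}+o(1)\big)\big(u_{t+r}+u_{t+r+h}+u_{t+r_++h}+u_{t+r_-+h}\big)
$$
uniformly on $M$. As $r$ is arbitrary, tightness gives $\langle\gamma,|u_{t+h}-u_t|\rangle\to0$ in probability. Therefore $T_{t+h}\Psi_g-T_t\Psi_g\to0$ in $L^2(\mu)$ for every $h$.

An extremal invariant measure is ergodic, so the time averages of $T_h\Psi_g$ tend to $\Phi(g)$ in $L^2(\mu)$. The last two facts give $\Psi_{u_t}=T_t\Psi_g\to\Phi(g)>0$ in $L^2(\mu)$. Since $\|u_t\|_\infty\to0$, this proves (a).

(b) Let $g=\frac12\one_\Lambda$ with $\Lambda$ bounded. By the pointwise ergodic theorem for the Markov operator $T_1$, the averages $n^{-1}\sum_{k<n}T_k\Psi_g$ converge a.e.\ to a conditional expectation of $\Psi_g$, which is strictly positive. Hence for a.e.\ $\gamma$ and each large $n$ there is $k\in[n,2n)$ with $\langle\gamma,V_kg\rangle\le C(\gamma)$. For every $k\ge n$,
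$$
B^ng\le e^{kB}g\le e^{\overline mk}(1+k)^{C_0}V_kg .
$$
So for a large $K$, independent of $\Lambda$, the function $f_\Lambda=\sum_{n\ge0}K^{-n}B^ng$ is bounded and $\langle\gamma,f_\Lambda\rangle<\infty$ a.e. Also $Bf_\Lambda\le Kf_\Lambda$. Take $f=\sum_j\varepsilon_jf_{[-j,j]^d\times S}$ with sufficiently small $\varepsilon_j>0$. $\Box$

\head{A measure on ancestral lines.} For the rest of the section $f$ is the function in (b), and $u_t=V_tf$, $A=A^f$, $\tilde A=\tilde A^f$. Define measures $H_t$ on $M$ by
\begin{equation}\label{H}
\langle H_t,g\rangle=\int\sum_{x\in\gamma}g(x)\Psi_{u_t}(\gamma\setminus x)\,\mu(d\gamma).
\end{equation}
For $g=u_t$ the integrand is the probability of exactly one success in independent trials. So the integrand is at most 1 whenever $0\le g\le u_t$. As $\mu$ puts no particles in null sets, we can write $H_t=h_tq\,dx$.

Let $r\le t$ and let $g\ge0$ be bounded. Invariance and the branching property give $\langle H_r,g\rangle=\langle H_t,w_t\rangle$, where $w_t=\partial_zV_{t-r}(u_r+zg)|_{z=0}$. This function solves $\partial_tw=-(m+Bu)w+(1-u)Bw$ with $w_r=g$. By (\ref{FK}) the measures
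\begin{equation}\label{K}
f(\xi_0)\,e^{-A_t-\tilde A_t}\,h_t(\xi_t)\,\PP\quad\mbox{on paths over }[0,t]
\end{equation}
are therefore consistent. They define a measure $\KK$ on paths over $[0,\infty)$, of mass $\langle H_0,f\rangle\in(0,1]$. We use probabilistic language for it.

\head{Proposition 3.} {\it We have $\KK[e^{A_\infty}]\le1$ and $\KK[e^{\tilde A_\infty}]\le1$. There is a constant $C$ such that $\KK$-a.s.\ $N_t\le Ct$ for all large $t$. Moreover $\Delta_t/t\to0$ in $\KK$-probability, and so $N_t\to\infty$ a.s.}

\medskip\noindent{\bf Proof.} By (\ref{two}), $\KK[e^{A_t}]=\KK[e^{\tilde A_t}]=\langle H_t,u_t\rangle\le1$. Next,
$$
\KK[e^{N_t}]\le\langle H_t,e^{etB}f\rangle\le e^{eKt}\langle H_t,f\rangle\le e^{(eK+\overline m)t},
$$
and the Borel--Cantelli lemma gives the bound on $N_t$.

Fix $\varepsilon>0$. Let $qw_t$ be the density of $\xi_t$ under $f(\xi_0)e^{-A_t-\tilde A_t}\one\{|\Delta_t|>\varepsilon t\}\PP$. Then $\KK(|\Delta_t|>\varepsilon t)=\langle H_t,w_t\rangle$ and $w_t\le u_t$. For small $\eta>0$, (\ref{stretch}) and (\ref{kolm}) give
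$$
w_t\le e^{-\eta\varepsilon t}(P^\eta_t+P^{-\eta}_t)f\le Ce^{-ct}(u_{e^\eta t}+u_{e^{-\eta}t}).
$$
So $\langle\gamma,w_t\rangle\to0$ in probability, and $\langle H_t,w_t\rangle\to0$ by bounded convergence in (\ref{H}). $\Box$

\head{Segments.} Let $\epsilon=\frac12\min b$. Under each of our path measures, flag the jumps independently given the path, a jump from mark $s$ to mark $s'$ being flagged with probability $\epsilon/b(s,s')$. Under $\PP^\theta$ each jump is then flagged with probability $\epsilon$, and after a flagged jump the mark has law $\nu$ independently of the past.

Let $t_0<t_1<\dots$ be the times of the flagged jumps. They cut the path into segments $Z_0,Z_1,\dots$. A segment is a list $(s_i,r_i,y_i)_{i\le\ell}$ of marks, holding times, and displacements ending these holding times. The segment $Z_0$ also records the starting point. For a segment put
$$
\mathsf t=\sum r_i,\qquad\mathsf y=\sum y_i,\qquad Y=(\mathsf t,\mathsf y)\in\R^{d+1}.
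$$
Then $W_n=(t_n,\tau(\xi_{t_n}))$ satisfies $W_n=W_{n-1}+Y(Z_n)$. Under $\PP^\theta$ the segments $Z_1,Z_2,\dots$ are independent of each other and of $Z_0$, with law $\sR_\theta=e^{\theta\cdot\mathsf y}\sR$, where
\begin{equation}\label{R}
\sR=\epsilon\prod_{i<\ell}\big(b(s_i,s_{i+1})-\epsilon\big)\prod_{i\le\ell}m(s_i)e^{-m(s_i)r_i}\alpha(-y_i)\,\nu(ds_i)\,dr_i\,dy_i .
\end{equation}

The flag probabilities are bounded below. With Proposition 3 this shows that $\KK$-a.s.\ all $t_n$ are finite and, for some constant $C_1$,
\begin{equation}\label{lin}
N_{t_n}\le C_1n\quad\mbox{and}\quad t_n\ge n/C_1\qquad\mbox{for all large }n .
\end{equation}
Let $c_i$ and $\tilde c_i$ be the increments of $A+\tilde A$ and of $\tilde A$ over $[t_{i-1},t_i)$, where $t_{-1}=0$. For $i\ge1$ they are functions of $(W_{i-1},Z_i)$, and by (\ref{kolm})
\begin{equation}\label{cost}
c_i\le C\,\frac{\ell(Z_i)+\mathsf t(Z_i)}{t_{i-1}},\qquad\tilde c_i\le C\,\frac{\ell(Z_i)}{t_{i-1}} .
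\end{equation}
On the event $\{j-1\le t_n<j\}$ use (\ref{K}) at time $j$ and integrate out everything after $Z_n$. This shows that, on the $\sigma$-field generated by $Z_0,\dots,Z_n$,
\begin{equation}\label{dens}
\KK=f(\xi_0)\,e^{-c_0-\dots-c_n}\,\bar h(W_n)\,\PP
\end{equation}
for a Borel function $\bar h\ge0$. Applying (\ref{dens}) with every index $n'\ge n$, we see that $e^{c_0+\dots+c_n}\KK$ is invariant under permutations of $Z_1,\dots,Z_n$. Hence
$$
\MM=e^{A_\infty+\tilde A_\infty}\KK
$$
is invariant under all finite permutations of $Z_1,Z_2,\dots$. By Proposition 3 it is $\sigma$-finite and equivalent to $\KK$, and $\MM[e^{-\tilde A_\infty}]\le1$.

\head{Exchangeability.} Let $n_k=4^k$. In a unitary representation of the group of finite permutations of $\{1,2,\dots\}$, let $\Pi_k$ be the average over the permutations of the block $(n_{k-1},n_{k+1}]$.

\head{Proposition 4.} {\it For every vector $v$ and every $j\ge1$ there is a vector $v^{(j)}$, invariant under all finite permutations of $(n_j,\infty)$, such that}
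$$
\|v-v^{(j)}\|^2\le16\sum_{k\ge j}\|v-\Pi_kv\|^2 .
$$

\noindent{\bf Proof.} For $k\ge j$ let $E_k$ be the average over the permutations of $(n_j,n_k]$, so $E_j$ is the identity. These are decreasing orthogonal projections. Put $v^{(j)}=\lim E_kv$ and $D_k=E_k-E_{k+1}$. We first show that
\begin{equation}\label{angle}
\|D_k\Pi_k\|=\|E_k\Pi_k-E_{k+1}\|\le\tfrac12,\qquad k>j .
\end{equation}
It is enough to check this in the regular representation, that is, on functions of a uniformly random ordering $X_1,\dots,X_N$ of $N=n_{k+1}-n_j$ objects. Let $i_1=n_{k-1}-n_j$, $i_2=n_k-n_j$ and $I_i=\{X_1,\dots,X_i\}$. If $\phi$ has mean zero, then $\Pi_k\phi$ is a mean zero function of $X_1,\dots,X_{i_1}$; it vanishes if $i_1=0$. The function $E_k\Pi_k\phi$ is obtained from it by conditioning successively on $I_{i_1},I_{i_1+1},\dots,I_{i_2}$.

Let $U_i$ map functions of $i$-sets to functions of $(i+1)$-sets by $U_i\psi(J)=\sum_{I\subset J}\psi(I)$. For the counting measures one has the standard identity $U_i^*U_i=U_{i-1}U_{i-1}^*+N-2i$. By induction, $\|U_i\|^2\le i(N-i-1)$ on functions with sum zero. For the uniform probabilities this says that conditioning a mean zero function of $I_i$ on $I_{i+1}$ multiplies its squared norm by at most
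$$
\frac{i(N-i-1)}{(i+1)(N-i)}\le\frac i{i+1}.
$$
The product of these factors is at most $i_1/i_2\le\frac14$, which proves (\ref{angle}).

For $k>j$ the projection $\Pi_k$ commutes with $E_{k-1}$ and $E_{k+1}$, hence with $D_{k-1}+D_k$. So $D_k\Pi_k=D_k\Pi_k(D_{k-1}+D_k)$, and
$$
\|D_kv\|\le\|v-\Pi_kv\|+\tfrac12\big(\|D_{k-1}v\|^2+\|D_kv\|^2\big)^{1/2}.
$$
Also $\|D_jv\|=\|v-E_{j+1}v\|\le\|v-\Pi_jv\|$. Take $\ell^2$-norms in $k$, and use $\sum\|D_kv\|^2=\|v-v^{(j)}\|^2$ and $(1-2^{-1/2})^{-1}<4$. $\Box$

\head{Proposition 5.} {\it The empirical measures of $Z_1,Z_2,\dots$ converge weakly, $\KK$-a.s., to a random probability measure $\zeta$. Let $\KK_n$ be obtained by drawing $(Z_0,\dots,Z_n,\zeta)$ from $\KK$ and then drawing the later segments independently from $\zeta$. Then $\KK_n\to\KK$ in total variation.}

\medskip\noindent{\bf Proof.} Let $\beta_k$ be the indicator that one of the inequalities (\ref{lin}) fails at $n=n_k$. Put
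$$
\Sigma=\tilde A_\infty+\sum_{k\ge0}\beta_k,\qquad v=e^{-\Sigma}.
$$
Then $v>0$ a.e.\ and $v\in L^2(\MM)$. A permutation of the block $(n_{k-1},n_{k+1}]$ changes only the following part of $\Sigma$:
$$
\Sigma_k=\beta_k+\sum_{n_{k-1}<i\le n_{k+1}}\tilde c_i .
$$
It also preserves the event $G_k=\{\beta_{k-1}=\beta_{k+1}=0\}$. So $v_k=\one_{G_k}e^{\Sigma_k}v$ is fixed by $\Pi_k$. On $G_k$ we have $\Sigma_k\le1+16CC_1^2$ by (\ref{cost}). Hence
$$
|v-v_k|^2\le Cv^2(\Sigma_k+\beta_{k-1}+\beta_{k+1}),
$$
and therefore
$$
\sum_k\|v-\Pi_kv\|^2\le\sum_k\|v-v_k\|^2\le C\,\MM[\Sigma e^{-2\Sigma}]\le C\,\MM[e^{-\tilde A_\infty}]<\infty .
$$

Call a finite measure {\it eventually exchangeable} if, for some $n$, it is invariant under the finite permutations of $(Z_i)_{i>n}$. By Proposition 4, $v^2\MM$ is the limit in total variation of the eventually exchangeable measures $(v^{(j)})^2\MM$. Multiplication by a bounded nonnegative function of finitely many segments preserves eventual exchangeability. Such functions approximate $d\KK/d(v^2\MM)$ in $L^1(v^2\MM)$, so $\KK$ is also a limit of eventually exchangeable measures.

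For an eventually exchangeable $\KK'$, de Finetti's theorem says that $\zeta$ exists a.s.\ and that $\KK'_n=\KK'$ for large $n$. The maps $\KK'\mapsto\KK'_n$ are contractions in total variation, and the proposition follows. $\Box$

\head{Proposition 6.} {\it $\KK$-a.s., $\zeta=\sR_\theta$ for some $\theta\in\Theta$.}

\medskip\noindent{\bf Proof.} By Proposition 5, for every $l$,
\begin{equation}\label{far}
\mbox{the law of }(\zeta,Z_{n+1},\dots,Z_{n+l})\mbox{ tends to }\KK(d\zeta)\,\zeta^{\otimes l}\mbox{ in total variation.}
\end{equation}

1) {\it Bridges.} Under $\sR$ the vector $Y$ has a Lebesgue density $\psi$. Let $\mathsf B_l(w,\cdot)$ be the conditional law of $\sR^{\otimes l}$ given $\sum Y(Z_i)=w$. We can choose $\mathsf B_2$ so that its first marginal is absolutely continuous with respect to $\sR$ for every $w$. Indeed, for almost every $w$ this marginal has density $\psi(w-Y)/\psi^{*2}(w)$.

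Condition $\KK$ on $w=W_{n+l}-W_n$ and on all segments other than $Z_{n+1},\dots,Z_{n+l}$. These data determine $\zeta$ and $t_n$. By (\ref{dens}) the conditional law of the $l$ segments is proportional to $e^{-c_{n+1}-\dots-c_{n+l}}\mathsf B_l(w,\cdot)$. By (\ref{cost}) its total variation distance from $\mathsf B_l(w,\cdot)$ is at most
$$
2\int\Big(1-\exp\Big(-\frac C{t_n}\sum_{i=1}^l\big(\ell(z_i)+\mathsf t(z_i)\big)\Big)\Big)\mathsf B_l(w,dz).
$$
The mean of this bound tends to 0, since $t_n\to\infty$ and the law of $w$ converges in total variation. So the limit in (\ref{far}) is unchanged when the $l$ segments are resampled by $\mathsf B_l$. Thus, for a.e.\ $\zeta$ and every $l$, the measure $\zeta^{\otimes l}$ is unchanged by this resampling.

Fix such a $\zeta$. The case $l=2$ gives $\zeta\ll\sR$. Then for each $l$ the density of $\zeta^{\otimes l}$ with respect to $\sR^{\otimes l}$ is a function $g_l$ of $\sum Y(Z_i)$. With $g=g_1$ we obtain
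\begin{equation}\label{cauchy}
g(w_1)\cdots g(w_l)=g_l(w_1+\dots+w_l)\quad\mbox{a.e.\ on }\{\psi>0\}^l .
\end{equation}

2) {\it The density is exponential.} Let $O$ be the set of density points of $\{\psi>0\}$ at which $g$ is finite and approximately continuous. If $w_i,w_i'\in O$ and $\sum_1^lw_i=\sum_1^lw'_i$, then
\begin{equation}\label{prod}
\prod g(w_i)=\prod g(w_i').
\end{equation}
To see this, add $\delta\mathsf g_i$ to both $w_i$ and $w'_i$, where the $\mathsf g_i$ are independent standard Gaussian vectors, apply (\ref{cauchy}), and let $\delta\to0$.

The set $O_+=O\cap\{g>0\}$ has positive measure. By the Steinhaus theorem every vector is a finite sum $\sum(w_i-w'_i)$ with $w_i,w'_i\in O_+$. By (\ref{prod}) the formula
$$
\mathsf h\Big(\sum(w_i-w_i')\Big)=\sum\log\frac{g(w_i)}{g(w_i')}
$$
defines an additive function on $\R^{d+1}$. Again by (\ref{prod}), $g(w)=g(w_0)e^{\mathsf h(w-w_0)}$ for all $w\in O$ and $w_0\in O_+$. So $\mathsf h$ is bounded on a set of positive measure, and hence linear. We conclude that
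$$
\zeta=e^{\lambda_0-\lambda\mathsf t+\theta\cdot\mathsf y}\,\sR
$$
for some $\lambda_0,\lambda\in\R$ and $\theta\in\R^d$. These parameters are unique, and so are Borel functions of $\zeta$.

3) {\it $\lambda_0=0$.} Removing the flag between two segments of length 1 produces one segment of length 2 and does not change $\zeta$. Let $s_1,s_2$ be the marks of a segment of length 2. As the flags are independent given the path, for bounded $\phi$ we have
$$
\KK\big[\phi(\zeta);\,\ell(Z_{n+1})=\ell(Z_{n+2})=1\big]
=\KK\Big[\phi(\zeta)\frac\epsilon{b(s_1,s_2)-\epsilon};\,\ell(Z_{n+1})=2\Big].
$$
By (\ref{far}), $\zeta(\ell=1)^2=\zeta[\epsilon/(b(s_1,s_2)-\epsilon);\,\ell=2]$ a.s. By (\ref{R}) the left side equals $e^{\lambda_0}$ times the right side, and it is positive. So $\lambda_0=0$.

4) {\it $\lambda=0$.} By Proposition 5, for each fixed $\phi\ge0$ we have $n^{-1}\sum_1^n\phi(Z_i)\to\zeta[\phi]$ a.s. In particular $\zeta[\ell]<\infty$ by (\ref{lin}). Under $\zeta$, given the marks, the holding times are exponential with rates $m(s_i)+\lambda$. Hence $\zeta[\ell]=\zeta[\sum(m(s_i)+\lambda)r_i]$. If $\zeta[\mathsf t]<\infty$, it follows that $\Delta_t/t\to\lambda$. If $\zeta[\mathsf t]=\infty$, then $N_t/t\to0$ and $\limsup\Delta_t/t\le-\underline m$. Proposition 3 now forces $\lambda=0$.

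Finally $1=\zeta[1]=\sR[\varphi(\theta)^\ell]$, so $\varphi(\theta)=1$. $\Box$

\head{Recovering the measure.} Let $\mathcal T_n$ be the $\sigma$-field generated by $W_n,Z_{n+1},Z_{n+2},\dots$, and let $\mathcal T=\bigcap_n\mathcal T_n$. We use the classical coupling property of a random walk with absolutely continuous steps: the total variation distance between its laws at time $n$ from any two starting points tends to 0.

Consider the probability laws under which the segments after some index are independent of the earlier ones and i.i.d.\ with law $\sR_\theta$. By the coupling property they all have the same restriction $\mathsf P_\theta$ to $\mathcal T$. This class is closed under conditioning on finitely many segments, so $\mathsf P_\theta$ takes only the values 0 and 1.

Let $\Lambda=[-j,j]^d\times S$ and $\KK^\Lambda=\one_\Lambda(\xi_0)\KK$, and let $\varpi$ be the distribution of $\theta$ under $\KK^\Lambda$. By Propositions 5 and 6, $\KK^\Lambda=\int\mathsf P_\theta\,\varpi(d\theta)$ on $\mathcal T$. The event $\{\sum c_i<\infty\}$ belongs to $\mathcal T$ and has full $\KK$-measure. So $\varpi$ is carried by the set $\Theta'$ of those $\theta$ for which $A_\infty+\tilde A_\infty<\infty$ holds $\PP^\theta$-a.e. For $\theta\in\Theta'$ the measure $(\one_\Lambda f)(\xi_0)e^{-A_\infty-\tilde A_\infty}\PP^\theta$ has mass $z_\theta\in(0,\infty)$, and its restriction to $\mathcal T$ is $z_\theta\mathsf P_\theta$. With $\pi_\Lambda=z_\theta^{-1}\varpi$ we claim that
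\begin{equation}\label{repr}
\KK^\Lambda=(\one_\Lambda f)(\xi_0)\,e^{-A_\infty-\tilde A_\infty}\int\PP^\theta\,\pi_\Lambda(d\theta).
\end{equation}
The two sides agree on $\mathcal T$. They also give $(Z_0,\dots,Z_n)$ the same conditional law given $\mathcal T_n$. This follows from (\ref{dens}), because the density of $\PP^\theta$ with respect to $\PP$ on these segments is $e^{\theta\cdot\tau(\xi_{t_n})}$, a function of $W_n$. Backward martingale convergence now gives (\ref{repr}).

Since $\theta$ is a function of the path, comparing (\ref{repr}) for two nested sets shows that $\pi_\Lambda$ does not depend on $\Lambda$. Put $\pi=\pi_\Lambda/\Phi(f)$.

Let $g\in\mathcal D$ and $g\le f$. By (\ref{two}) and (\ref{K}),
$$
\langle H_t,V_tg\rangle=\KK\Big[\frac gf(\xi_0)\exp\big(A_t+\tilde A_t-A^g_t\big)\Big].
$$
The exponent increases in $t$. So by (\ref{repr}) and (\ref{Ftheta}) the right side tends to $\Phi(f)F_\pi(g)$. By Proposition 2(a) and bounded convergence in (\ref{H}), the left side tends to $\Phi(f)F(g)$. We have proved that
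\begin{equation}\label{small}
\Phi(g)=e^{-F_\pi(g)}>0\quad\mbox{for all }g\in\mathcal D\mbox{ with }g\le f .
\end{equation}
By (\ref{Ftheta}), $\chi>0$ on the set $\Theta'$, which carries $\pi$.

\section{The proof of Theorem 1. The Cauchy problem}

We now decide which Poisson initial states persist, construct the measures $\mu_\pi$ and finish the proof.

Shifting $f$ by $y\in\R^d$ multiplies $F_\theta(f)$ by $e^{\theta\cdot y}$. Moreover $F_\theta$ is monotone and subadditive, and $F_\theta(zf)\ge zF_\theta(f)$ for $z\in[0,1]$. Hence $\chi(\theta)=0$ implies that $F_\theta=0$ on $\mathcal D$, and (\ref{adm}) is equivalent to the finiteness of $F_\pi$ on $\mathcal D$. Clearly $\chi(\theta)\le e^{C|\theta|}$.

\head{Proposition 7.} {\it For $\theta\in\Theta_*$ and $f\in\mathcal D$ we have $F_\theta(zf)/z\uparrow\langle e_\theta,f\rangle$ as $z\downarrow0$. Moreover $\chi(\theta)\ge ce^{-C|\theta|}$ on the part of $\Theta$ outside any given neighbourhood of 0. If (\ref{T}) holds, this bound is valid on all of $\Theta$.}

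\medskip\noindent{\bf Proof.} For a bounded set $\Lambda$ put $\Xi=\int_0^\infty BP_t\one_\Lambda(\xi_t)dt$, and let $J(\theta)$ be the supremum over $x\in\Lambda$ of $\PP^\theta[\Xi\mid\xi_0=x]$. If $f\le\one_\Lambda$, then $A^{zf}_\infty\le z\Xi$. So (\ref{Ftheta}) and Jensen's inequality give
$$
e^{-zJ(\theta)}\langle e_\theta,f\rangle\le F_\theta(zf)/z\le\langle e_\theta,f\rangle .
$$
It suffices to prove that $J(\theta)\le Ce^{C|\theta|}$ on the stated sets. The bound on $\chi$ then follows with $z=1/(1+J(\theta))$.

Let $\theta\in\Theta\setminus\{0\}$. Then
$$
\delta(\theta):=1-\varphi(\theta/2)=\tfrac12\int(1-e^{-\theta\cdot y/2})^2\alpha(y)dy .
$$
The integral is positive, lower semicontinuous and increasing along rays. So it is bounded below outside any neighbourhood of 0. The function $\phi=\tilde q\,e^{-\theta\cdot\tau/2}$ satisfies $B\phi=\varphi(\theta/2)m\phi\le m\phi$. Therefore $BP_t\one_\Lambda\le Ce^{C|\theta|}e^{-\theta\cdot\tau/2}$. Under $\PP^\theta$ each jump multiplies the mean of $e^{-\theta\cdot\tau(\xi)/2}$ by $\varphi(\theta/2)$. Summing over the holding intervals, we get $J(\theta)\le Ce^{C|\theta|}/\delta(\theta)$.

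Now assume (\ref{T}). Let $X,X'$ be independent with density $\alpha$. Integrate the inequality
$$
|1-e^{ip\cdot X}|^2\le2|e^{ip\cdot X}-e^{ip\cdot X'}|^2+2|p|^2|X'|^2
$$
over $\{|X'|\le R\}$ with $R$ large. Since $1-|\hat\alpha(p)|^2\ge c|p|^2$ for $|p|\le1$, we get $1-{\rm Re}\,\hat\alpha\le C(1-|\hat\alpha|)$ there. Thus $(1-|\hat\alpha|)^{-1}$ is integrable on the unit ball. It is bounded outside this ball.

The semigroup $\tilde q^{-1}P_t\tilde q$ is that of a process which jumps at rate $m\ge\underline m$, with displacements of density $\alpha$ independent of the marks. Put $\check\alpha(y)=\alpha(-y)$. For a function $\phi$ on $\R^d$ the norms $\|\check\alpha^{*n}*\phi\|_\infty$ decrease in $n$, so
\begin{equation}\label{sup}
\|P_t(\phi\circ\tau)\|_\infty\le C\sum_{n\ge0}e^{-\underline mt}\frac{(\underline mt)^n}{n!}\|\check\alpha^{*n}*\phi\|_\infty .
\end{equation}
Take a Gaussian function $\phi$ with $\phi\circ\tau\ge\one_\Lambda$. Then $\Xi\le C\int|\hat\phi|(1-|\hat\alpha|)^{-1}dp<\infty$ on every path, and so $J$ is bounded on $\Theta$. $\Box$

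\head{Proposition 8.} {\it If (\ref{T}) fails, then $\chi(0)=0$.}

\medskip\noindent{\bf Proof.} Suppose that $\chi(0)>0$. Let $f=\one_{\Lambda_0}$ and $u_t=V_tf$. The measure $f(\xi_0)e^{-A_\infty^f}\PP$ is nonzero, and under it $\xi_t$ has density at most $qu_t$. By (\ref{V}), $\int_0^\infty\langle q,u_tBu_t\rangle dt\le\langle q,f\rangle$. Hence two independent ancestral processes $\xi,\xi'$ satisfy
\begin{equation}\label{meet}
\int_0^\infty\alpha(D_t)dt<\infty,\qquad D_t=\tau(\xi'_t)-\tau(\xi_t),
\end{equation}
on a set of positive $\PP\otimes\PP$-measure. We show that this is impossible.

Run each process with a Poisson clock of rate $\overline m$. At each ring, with probability $\epsilon\underline m/\overline m$, the process is refreshed: it jumps and takes a mark of law $\nu$. Otherwise it follows the residual kernel, which may leave it in place. Group the rings of the two clocks, in order of time, into disjoint consecutive pairs. Call a pair successful if it refreshes both processes.

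The increments of $D$ between the ends of successful pairs are i.i.d.\ and symmetric. Each is a sum of $\mathsf n$ terms $\pm X_i$, where the $X_i$ are independent with density $\alpha$. The signs and $\mathsf n$ are independent of the $X_i$, and $\EE\mathsf n^2<\infty$. So the characteristic function $\phi$ of an increment satisfies
$$
1-\phi(p)=\tfrac12\EE\big|1-e^{ip\cdot\sum\pm X_i}\big|^2\le\EE\mathsf n^2\,\big(1-{\rm Re}\,\hat\alpha(p)\big).
$$
By the Chung--Fuchs criterion, a symmetric walk with $\int_{|p|\le1}(1-\phi)^{-1}dp=\infty$ is recurrent. Thus a.s.\ there is $R$ such that $|D_t|\le R$ at arbitrarily large times.

Fix $R$. The density $(\alpha*\check\alpha)^{*n}$ is bounded below on any given ball when $n$ is large. With probability bounded below, both processes jump exactly $n$ times in one unit of time and rest during the next. So from every state with $|D_t|\le R$ we have $\int_t^{t+2}\alpha(D_r)dr\ge c_R$ with probability at least $c_R>0$. By the conditional Borel--Cantelli lemma the integral in (\ref{meet}) is a.s.\ infinite. $\Box$

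\head{Construction and convergence.} Let $\pi$ satisfy (\ref{exp}), and start the process from the Poisson measure with intensity $e_\pi$. Then $\gamma_t$ has the locally bounded intensity $e_\pi$ for all $t$, so its laws are tight. Also
$$
\EE\Psi_f(\gamma_t)=e^{-\langle e_\pi,V_tf\rangle}\to e^{-F_\pi(f)},\qquad f\in\mathcal D,
$$
and $F_\pi=F_{\pi_*}$ by Proposition 8. So the laws converge weakly. The limit has intensity at most $e_\pi$ and satisfies (\ref{mupi}) for continuous $f\in\mathcal D$. Both sides of (\ref{mupi}) are Lipschitz in $L^1(e_\pi)$, because $|V_tf-V_tg|\le P_t|f-g|$. Hence (\ref{mupi}) holds for all $f:M\to[0,1]$ in $L^1(e_\pi)$. As $F_\pi(V_tf)=F_\pi(f)$, the limit is invariant.

A general admissible $\pi$ is a countable sum of finite measures $\pi_j$ with bounded supports, since $\chi>0$ on $\Theta_*$. Superpose independent configurations with laws $\mu_{\pi_j}$. For $f\in\mathcal D$, dominated convergence gives $F_\pi(zf)\to0$ as $z\downarrow0$, so the superposition is locally finite. Its law $\mu_\pi$ is invariant, and (\ref{mupi}) holds for all functions $zV_tf$ with $f\in\mathcal D$ and $z\in[0,1]$. By Proposition 7,
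$$
\int\langle\gamma,f\rangle d\mu_\pi=\lim_{z\downarrow0}F_\pi(zf)/z=\langle e_\pi,f\rangle .
$$
This proves part II.

\head{The bijection.} For $f\in\mathcal D$ and $z\in[0,1]$ we have
$$
zF_\theta(f)\le F_\theta(zV_tf)\le\min\big\{F_\theta(f),\,z\langle e_\theta,V_tf\rangle\big\}.
$$
So $F_\pi(zV_tf)\to zF_\pi(f)$. Since $\|V_tf\|_\infty\to0$, the Laplace transform of $\langle\gamma,V_tf\rangle$ under $\mu_\pi$ tends to $e^{-zF_\pi(f)}$ on $[0,1]$. Hence $T_t\Psi_f\to e^{-F_\pi(f)}$ in $\mu_\pi$-probability. Every invariant $\mu'\ll\mu_\pi$ therefore satisfies (\ref{mupi}) and equals $\mu_\pi$. Thus $\mu_\pi$ is extremal.

The value of $F_\pi$ on the indicator of $\Lambda_0$ shifted by $y$ is $\int e^{\theta\cdot y}\chi(\theta)\pi(d\theta)$. By uniqueness of the Laplace transform, $\mu_\pi$ determines $\pi$.

Conversely, let $\mu$ be extremal and let $\pi$ be the measure in (\ref{small}). It is carried by $\Theta_*$ by Proposition 8. For $g\in\mathcal D$, (\ref{small}) applies to $zg$ for all small $z>0$. So $F_\pi(g)<\infty$, and $\pi$ is admissible. The integrals of $\Psi_{zg}$ against $\mu$ and $\mu_\pi$ are analytic in the disc $|z-1|<1$ and agree for small $z>0$. They therefore agree at $z=1$, and $\mu=\mu_\pi$.

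Finally, every invariant probability measure of a measurable Markov semigroup on a standard Borel space is a unique mixture of extremal ones, see \cite{Dyn}. To apply this, we add to $\Gamma$ one state standing for all configurations that are not locally finite. It is absorbing because particles do not move. Part I is proved.

\head{The density.} The first two assertions of part III follow from Propositions 7 and 8. Suppose that (\ref{T}) fails and that $\theta_n\to0$ in $\Theta\setminus\{0\}$. By Scheff\'e's lemma the displacement densities of $\PP^{\theta_n}$ converge in $L^1$ to that of $\PP$. So (\ref{two}) gives $\limsup_n\chi(\theta_n)\le\langle q,V_t\one_{\Lambda_0}\rangle$ for every $t$, and $\chi(\theta_n)\to0$ by Proposition 8. Pass to a subsequence with $\sum\chi(\theta_n)<\infty$. Then $\pi=\sum\delta_{\theta_n}$ is admissible and $e_\pi\equiv\infty$. Theorem 1 is proved.

\head{Proof of the Corollary.} Translations act on $\pi$ by multiplication by $e^{\theta\cdot y}$. If a mixture of the $\mu_\pi$ is translation invariant, then by uniqueness the law of the random finite measure $\chi\pi$ is invariant under these multiplications. Its mass on $\{\theta\cdot y>1\}$ then stochastically dominates $e$ times itself, and so it vanishes a.s. Hence $\pi$ is carried by $\{0\}$. The other assertions follow from Theorem 1, since $\varphi(\theta)>1$ for $\theta\neq0$ when $\alpha$ is symmetric or has mean zero. $\Box$

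\section{Concluding remarks and the proof of Theorem 2}

\noindent{\bf Remark 1.} Let $\alpha$ be Gaussian with identity covariance and mean $y_0\ne0$. Then $\Theta$ is the sphere $|\theta-y_0|=|y_0|$.
\begin{itemize}
\item For $d=1$ the extremal states form one ray, with densities $\varrho e_{2y_0}$.
\item For $d=2$ the origin is excluded but is not isolated, so there are extremal states of infinite density.
\item For $d\ge3$ the extremal states are labelled by all finite measures on the sphere. This kernel satisfies the hypotheses of \cite{KPZ}, and the states found there are those with $\pi=\varrho\delta_0$.
\end{itemize}

\noindent{\bf Remark 2.} We have not described the full domains of attraction of the $\mu_\pi$, nor the rate at which $\chi$ vanishes at the origin in the recurrent case.

\head{The proof of Theorem 2.} For $g\ge0$ we have $Bg\le C(\check\alpha*\bar g)\circ\tau$, where $\bar g=\int g\,d\nu$. So (\ref{sup}) gives $\|BP_tg\|_\infty=\|P_tBg\|_\infty\le\omega(t)\langle q,g\rangle$ when $m$ is constant, where
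$$
\omega(t)=C\sum_{n\ge0}e^{-\underline mt}\frac{(\underline mt)^n}{n!}\|\alpha^{*(n+1)}\|_\infty .
$$
The bound $\|BP_tg\|_\infty\le\omega(t)\langle q,g\rangle$ holds for general $m$ as well, after $\omega(t)$ is replaced by $C\omega((t-1)_+)$. Indeed, for $r\le1$ we have $BP_r\le Be^{rB}\le e^{\overline m}P_rB$, and $BP_r\le Be^B\le CP_1B$ with the lower bound $P_1\ge e^{-\overline m}e^B$. For larger times, Duhamel's formula gives
$$
BP_tg=Be^{-tm}g+\int_0^tBP_{t-r}Be^{-rm}g\,dr\le e^{-\underline mt}Bg+\int_0^te^{-\underline mr}BP_{t-r}Bg\,dr .
$$
We only need the following consequence of this formula and (\ref{sup}). The function
$$
\omega_1(t)=Ce^{-\underline mt}+C\int_0^te^{-\underline mr}\omega(t-r)dr
$$
satisfies $\|BP_tg\|_\infty\le\omega_1(t)\langle q,g\rangle$ for all $t\ge0$, and
$$
\Omega:=\int_0^\infty\omega_1(t)dt\le C\Big(1+\|\alpha\|_\infty+\int\frac{|\hat\alpha|^2}{1-|\hat\alpha|}dp\Big)<\infty,
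$$
because $\alpha\in L^2$.

Take bounded $g_1,\dots,g_n\ge0$ with $\langle q,g_i\rangle=1$. For nonempty $I\subset\{1,\dots,n\}$ let $v^I_t(y)$ be the mean of $\sum\prod_{i\in I}g_i(x_i)$, the sum being over tuples of distinct particles at time $t$ in the family of $y$. Expanding (\ref{V}) in powers of $f$ gives $v^{\{i\}}_t=P_tg_i$ and, for $|I|\ge2$,
$$
v^I_t=\int_0^tP_{t-r}G^I_r\,dr,\qquad G^I_r=\sum_{\emptyset\ne J\subsetneq I}v^J_r\,Bv_r^{I\setminus J}.
$$
Since the initial state is Poisson,
\begin{equation}\label{part}
\int_{M^n}k^{(n)}(t)\prod_ig_i(x_i)dx_i=\sum_{\mathcal P}\prod_{I\in\mathcal P}\varrho\langle q,v^I_t\rangle,
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$.

For $|I|\ge2$ the quantity $\langle q,v_t^I\rangle=\int_0^t\langle q,G^I_r\rangle dr$ increases to a limit $\mathsf u_I$. Put $\mathsf u_I=1$ for singletons. In both cases $\int_0^\infty\|Bv^I_t\|_\infty dt\le\Omega\mathsf u_I$. Therefore
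\begin{equation}\label{cat}
\mathsf u_I\le\Omega\sum_{\emptyset\ne J\subsetneq I}\mathsf u_J\,\mathsf u_{I\setminus J},\qquad|I|\ge2 .
\end{equation}
After division by $|I|!$ this is the recursion for the Catalan numbers. With $j=|I|$ and $H=4\Omega$ it gives
$$
\mathsf u_I\le(j-1)!\binom{2j-2}{j-1}\Omega^{j-1}\le(j-1)!\,H^{j-1}.
$$
There are $(j-1)!$ cyclic orders on $I$. So (\ref{part}) is at most the sum of $\varrho^{\,{\rm cyc}}H^{n-{\rm cyc}}$ over all permutations of $n$ objects, where cyc is the number of cycles. This sum equals $\varrho(\varrho+H)\cdots(\varrho+(n-1)H)$.

As the $g_i$ are arbitrary, $k^{(n)}(t)$ increases in $t$ and obeys (\ref{upper}). All local moments are thus bounded in $t$. By Theorem 1.II the limits are the correlation functions of $\mu^\varrho$, and (\ref{upper}) is proved.

By induction on $|I|$, both $\langle q,G^I_t\rangle$ and $\|Bv^I_t\|_\infty$ are bounded by integrable functions of $t$ that do not depend on the $g_i$. So (\ref{part}) converges uniformly in the $g_i$, which is convergence in $L^\infty(M^n)$.

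Induction in (\ref{cat}) also gives $\mathsf u_I\le C_n\sum_{i\ne j}\mathsf u_{\{i,j\}}$ for $|I|\ge2$. So it suffices to prove the decay of correlations for $n=2$. By uniform convergence it suffices to do so at a fixed time $t$. Using $P_r\le e^{rB}$, we bound $k^{(2)}(t)-\varrho^2q(x_1)q(x_2)$ by the convolution of $\alpha+\check\alpha$ with a finite measure, evaluated at $\tau(x_1)-\tau(x_2)$. This vanishes at infinity if $\alpha$ does.

It remains to prove the lower bound. Let $\Lambda$ be the product of the unit ball and $S$. Choose $\delta>0$ and a density point $y_0$ of $\{\alpha\ge\delta\}$. Every unit ball containing $y_0$ covers a fixed fraction of each small ball centred at $y_0$, so its $\alpha$-mass is bounded below. Hence there is $c_1>0$ with the following property. A particle in a translate $\Lambda+y$ has, with probability at least $c_1$, two living children in $\Lambda+y+y_0$ one unit of time later.

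Iterating $k$ times, and using the invariance of $\mu^\varrho$ in time and space, we get
$$
\mu^\varrho\big(\gamma(\Lambda)\ge2^k\big)\ge c_1^{2^k-1}\mu^\varrho\big(\gamma(\Lambda)\ge1\big).
$$
Consequently $\int_{\Lambda^n}k^{(n)}_\varrho\ge n!\,\mu^\varrho(\gamma(\Lambda)\ge n)\ge c^nn!$. Theorem 2 is proved.

\begin{thebibliography}{99}

\bibitem{BCG1} M. Bramson, J.T. Cox, A. Greven, Ergodicity of critical spatial branching processes in low dimensions, Ann. Probab. 21 (1993), 1946--1957.

\bibitem{BCG2} M. Bramson, J.T. Cox, A. Greven, Invariant measures of critical spatial branching processes in high dimensions, Ann. Probab. 25 (1997), 56--70.

\bibitem{CCSZ} X. Chen, A. Chowdhury, A. Shekhar, S. Zhu, Locally finite fixed points of branching Brownian motion, arXiv:2608.23202.

\bibitem{Dyn} E.B. Dynkin, Sufficient statistics and extreme points, Ann. Probab. 6 (1978), 705--730.

\bibitem{Kab} Z. Kabluchko, Persistence and equilibria of branching populations with exponential intensity, J. Appl. Probab. 49 (2012), 226--244.

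\bibitem{Kal} O. Kallenberg, Stability of critical cluster fields, Math. Nachr. 77 (1977), 7--43.

\bibitem{Kle} A. Klenke, Clustering and invariant measures for spatial branching models with infinite variance, Ann. Probab. 26 (1998), 1057--1087.

\bibitem{KKP} Yu. Kondratiev, O. Kutoviy, S. Pirogov, Correlation functions and invariant measures in continuous contact model, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 11 (2008), 231--258.

\bibitem{KKPZ} Yu. Kondratiev, O. Kutoviy, S. Pirogov, E. Zhizhina, Invariant measures for spatial contact model in small dimensions, arXiv:1812.00795.

\bibitem{KPZ} Yu. Kondratiev, S. Pirogov, E. Zhizhina, A quasispecies continuous contact model in a critical regime, arXiv:1601.07841.

\bibitem{LMW} A. Liemant, K. Matthes, A. Wakolbinger, Equilibrium Distributions of Branching Processes, Akademie-Verlag, Berlin, 1988.

\bibitem{LY} S.L. Lu, H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, Comm. Math. Phys. 156 (1993), 399--433.

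\bibitem{MKM} K. Matthes, J. Kerstan, J. Mecke, Infinitely Divisible Point Processes, Wiley, 1978.

\bibitem{Nac} B. Nachtergaele, The spectral gap for some spin chains with discrete symmetry breaking, Comm. Math. Phys. 175 (1996), 565--606.

\bibitem{PZ1} S. Pirogov, E. Zhizhina, General contact processes: inhomogeneous models, models on graphs and on manifolds, arXiv:2103.07764.

\bibitem{PZ2} S. Pirogov, E. Zhizhina, Invariant measures for contact processes with state dependent birth and death rates, arXiv:2304.14237.

\bibitem{PZ3} S. Pirogov, E. Zhizhina, Persistence in perturbed contact models in continuum, arXiv:2605.00148.

\bibitem{Rap} V. Rapenne, Invariant measures of critical branching random walks in high dimension, arXiv:2206.08173.

\end{thebibliography}

\end{document}
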